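\documentclass[a4paper]{article}
\usepackage{a4wide,url,enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\setA}{\mathscr{A}}
\newcommand{\setB}{\mathscr{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pref}{\mathtt{pref}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\coUP}{\mathsf{coUP}}
\let\ge\geqslant
\let\le\leqslant

\title{Entropy Games and Matrix Multiplication Games\\ via One Increasing Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the minimax theorem of Asarin, Cervelle, Degorre, Dima, Horn and Kozyakin for the spectral radius of a product of two non-negative matrices, each taken from a compact set with independent rows.
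To a threshold we attach one increasing sequence of vectors.
If the sequence is bounded, its limit gives the minimizer a matrix that stays below the threshold.
If it is unbounded, a limiting direction gives the maximizer a matrix that reaches the threshold.
The proof needs no eigenvectors, no fixed-point theorem and no approximation by positive matrices.
The same two vectors yield optimal constant strategies in the associated matrix multiplication games and optimal positional strategies in entropy games.
Truncating the sequence improves the complexity bound for these games from $\NP\cap\coNP$ to $\UP\cap\coUP$.
\end{abstract}

\section{Introduction}

In 2015, Asarin, Cervelle, Degorre, Dima, Horn and Kozyakin \cite{ACDDHK} proposed two kinds of games whose payoff is a growth rate.
In an \emph{entropy game} (EG), the growing quantity is the number of paths left open to a non-deterministic third party.
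In a \emph{matrix multiplication game} (MMG), it is the norm of a product whose factors the two players supply in turn.
Their key theorem is the equality
\[
\min_{A\in\setA}\max_{B\in\setB}\rho(AB)=\max_{B\in\setB}\min_{A\in\setA}\rho(AB),
\]
where $\rho$ is the spectral radius and $\setA,\setB$ are compact sets of non-negative matrices whose rows can be chosen independently.
From it they deduce that EGs, and MMGs on such sets, are determined, have memoryless optimal strategies, and can be solved in $\NP\cap\coNP$.

Two approaches to these results are known.
The original one \cite{ACDDHK}, extended by Kozyakin \cite{Koz}, first treats positive matrices.
It combines Perron eigenvectors, strict spectral inequalities and an exchange principle called the hourglass alternative.
Non-negative matrices are then reached by perturbing both sets and taking a limit of saddle points.
To pass to the games, \cite{ACDDHK} also uses formulas for joint spectral radii and subradii from \cite{NP}, and simulates an EG by an MMG on convex hulls.

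The second approach, due to Akian, Gaubert, Grand-Cl\'ement and Guillaud \cite{AGGG}, studies the dynamic programming operator $F$ of an EG; see also \cite{AGKS}.
It obtains positional strategies from o-minimality, and does so for a finer game with a prescribed initial state.
It certifies bounds on the value through the non-linear Collatz--Wielandt theorem \cite{Nuss,AGN}.
That theorem gives a quick derivation of the minimax equality, but it contains the difficulty.
Its usual proofs find an eigenvector of a perturbed map by a fixed-point theorem and then remove the perturbation \cite{LN}.

We keep the operator $F$ and dispense with the eigenvalue problem.
For $\alpha>0$ we consider the increasing sequence
\[
x^{0}=0,\qquad x^{n+1}=\1+F(x^{n})/\alpha .
\]
If it is bounded, the min-max is smaller than $\alpha$.
If it is unbounded, the max-min is at least $\alpha$.
Each implication takes a few lines, and together they prove the theorem.
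Zero entries, reducible matrices and infinite sets need no separate treatment.
About the spectral radius we use only Gelfand's formula and continuity, the latter just to know that the extrema are attained.

The ingredients have a history.
The operator $F$, and the use of vectors with $F(x)\le\alpha x$ or $F(u)\ge\alpha u$ as certificates, are taken from the operator approach; the existence of such vectors also follows from \cite{Nuss}.
One-player certificates of this kind appear already in \cite{ACDDHK}.
For linear $F$ our sequence consists of the partial sums of a Neumann series, and normalizing a resolvent that blows up is a classical device for positive operators, see e.g.~\cite{Bon}.
Bounds on the solutions of $x\le F(x)+b$ for monotone $F$ are studied in small-gain theory \cite{MKG}.
Our contribution is the observation that this one iteration can replace all the spectral theory in the earlier proofs.
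It also leads to the bound $\UP\cap\coUP$, which to our knowledge has not been stated for these games.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:games} recalls the games.
Section~\ref{sec:minimax}, which does not depend on Section~\ref{sec:games}, proves the minimax theorem.
Section~\ref{sec:solving} derives determinacy and the complexity bound, and Section~\ref{sec:related} covers some known extensions.
The two lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Vectors are columns unless they are called rows, and $\1$ is the vector of ones.
Inequalities and minima of vectors are taken coordinatewise; in particular, $x<y$ means that $x_i<y_i$ for every $i$.
The norm $\|\cdot\|$ of a vector or a matrix is the sum of the absolute values of its entries.
The \emph{spectral radius} $\rho(C)$ of a square matrix is the largest modulus of an eigenvalue.
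It is continuous in $C$ and satisfies Gelfand's formula $\rho(C)=\lim_{n}\|C^n\|^{1/n}$, see \cite{HJ}.

Given non-empty sets $\setA_1,\dots,\setA_N$ of rows of length $M$, consider the set $\setA$ of all matrices whose $i$-th row lies in $\setA_i$ for each $i$.
Such a set is called an \emph{IRU-set}, for independent row uncertainty \cite{BN}.
If $\setA$ is compact, so are its projections $\setA_i$.
A set consisting of one matrix is an IRU-set.

\section{The Two Games}\label{sec:games}

Both definitions come from \cite{ACDDHK}.
In each game a strategy $\sigma$ of the minimizer and a strategy $\tau$ of the maximizer produce a payoff $P(\sigma,\tau)$.
If
\[
P(\sigma_0,\tau)\le V\le P(\sigma,\tau_0)\quad\text{for all }\sigma,\tau,
\]
then the game is \emph{determined}, its \emph{value} is $V$, and the strategies $\sigma_0,\tau_0$ are \emph{optimal}.

\subsection{Entropy Games}

An \emph{arena} consists of disjoint sets of states $D=\{d_1,\dots,d_N\}$ and $T=\{t_1,\dots,t_M\}$, a finite set of actions $\Sigma$, and transitions
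$\Delta\subseteq(D\times\Sigma\times T)\cup(T\times\Sigma\times D)$.
An action is \emph{enabled} at a state if it labels a transition leaving that state.
Every state is assumed to have an enabled action.

The minimizer, Despot, owns $D$, and the maximizer, Tribune, owns $T$.
A third party, People, selects an initial state in $D$.
At each step the owner of the current state names an enabled action, and People selects an outgoing transition with this label.
A \emph{play} is the resulting word, in which states and actions alternate.
A strategy assigns an enabled action to each finite play ending in a state of the player.
It is \emph{positional} if the action depends on that state alone.
Let $L(\sigma,\tau)$ be the set of infinite plays compatible with $\sigma$ and $\tau$, and let $\pref_k(L)$ be the set of prefixes of length $k$ of the words in $L$.
The payoff is
\[
P(\sigma,\tau)=\limsup_{n\to\infty}|\pref_{4n}(L(\sigma,\tau))|^{1/n}.
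\]

\subsection{Matrix Multiplication Games}

The minimizer, Adam, has a set $\setA$ of $(N\times M)$-matrices, and the maximizer, Eve, has a set $\setB$ of $(M\times N)$-matrices.
They alternately choose $A_1\in\setA$, $B_1\in\setB$, $A_2\in\setA$, and so on, each knowing all the earlier choices.
The payoff is
\[
\limsup_{n\to\infty}\|A_1B_1\cdots A_nB_n\|^{1/n}.
\]
A strategy is \emph{constant} if it always chooses the same matrix.

\subsection{The Matrix Sets of an Arena}\label{ss:rows}

An action $a$ enabled at $d_i$ defines a row of length $M$, whose $j$-th entry is $1$ if $(d_i,a,t_j)\in\Delta$ and $0$ otherwise.
Let $\setA_i$ be the set of these rows.
The actions enabled at $t_j$ similarly define a set $\setB_j$ of rows of length $N$.
We obtain two finite IRU-sets $\setA$ and $\setB$.
A matrix in either set gives its owner a positional strategy: at each state, play an action that defines the corresponding row.

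\section{Minimax Theorem for IRU-Sets}\label{sec:minimax}

Throughout this section, $\setA$ and $\setB$ are compact IRU-sets of non-negative matrices of sizes $N\times M$ and $M\times N$, respectively.

\begin{theorem}[Asarin et al.~\cite{ACDDHK}]\label{T:minimax}
The numbers
\[
V=\min_{A\in\setA}\max_{B\in\setB}\rho(AB)
\qquad\text{and}\qquad
W=\max_{B\in\setB}\min_{A\in\setA}\rho(AB)
\]
are equal.
\end{theorem}

All the extrema are attained, since $\rho(AB)$ is continuous on the compact set $\setA\times\setB$.
We will use one standard lemma, which says that an inequality on a vector can be iterated.

\begin{lemma}\label{L:growth}
Let $C,C_1,\dots,C_n$ be non-negative $(N\times N)$-matrices and let $\alpha\ge0$.
Let $x>0$ and $u\ge0$ be vectors, with $u\ne0$.
\begin{enumerate}[\rm(i)]
\item If $C_kx\le\alpha x$ for all $k$, then $\|C_1\cdots C_n\|\le\alpha^n\|x\|/\min_i x_i$.
If $Cx<\alpha x$, then $\rho(C)<\alpha$.
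\item If $C_ku\ge\alpha u$ for all $k$, then $\|C_1\cdots C_n\|\ge\alpha^n$.
If $Cu\ge\alpha u$, then $\rho(C)\ge\alpha$.
\end{enumerate}
\end{lemma}

For a vector $x\ge0$ in $\bR^N$, define $G(x)\in\bR^M$ and $F(x)\in\bR^N$ by
\[
G_j(x)=\max_{b\in\setB_j}bx,\qquad F_i(x)=\min_{a\in\setA_i}a\,G(x).
\]
A maximum or a minimum of a bounded family of non-negative linear forms is non-negative, monotone, positively homogeneous and Lipschitz continuous on the non-negative orthant.
Hence $F$ has these four properties too.
Since rows are chosen independently, optimal rows can be assembled into matrices $B_x\in\setB$ and $A_x\in\setA$ with $B_xx=G(x)$ and $A_xG(x)=F(x)$.
From $Bx\le G(x)$ and $F(x)\le A\,G(x)$ we get
\begin{equation}\label{E:select}
A_xBx\le F(x)\le AB_xx\quad\text{for all }A\in\setA,\ B\in\setB.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:minimax}]
Fix $\alpha>0$ and put
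\[
x^{0}=0,\qquad x^{n+1}=\1+F(x^{n})/\alpha .
\]
Since $x^0\le x^1$ and $F$ is monotone, $x^n\le x^{n+1}$ for all $n$.

Suppose that the sequence is \textbf{bounded}.
Then it converges to a non-negative solution of
\begin{equation}\label{E:fix}
x=\1+F(x)/\alpha .
\end{equation}
Any such solution satisfies $x>0$ and, by \eqref{E:select}, $A_xBx\le F(x)<\alpha x$ for all $B\in\setB$.
Lemma~\ref{L:growth}(i) gives $\rho(A_xB)<\alpha$ for all $B\in\setB$, so $V<\alpha$.

Suppose that the sequence is \textbf{unbounded}.
Then $\|x^n\|\to\infty$.
Dividing the inequality $x^n\le x^{n+1}$ by $\|x^n\|$, we see that the unit vectors $u^n=x^n/\|x^n\|$, $n\ge1$, satisfy
\[
u^n\le\1/\|x^n\|+F(u^n)/\alpha .
\]
Let $u$ be a limit point of these vectors.
Then $u\ge0$, $\|u\|=1$ and, by \eqref{E:select}, $\alpha u\le F(u)\le AB_uu$ for all $A\in\setA$.
Lemma~\ref{L:growth}(ii) gives $\rho(AB_u)\ge\alpha$ for all $A\in\setA$, so $W\ge\alpha$.

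Thus every $\alpha>0$ satisfies $V<\alpha$ or $W\ge\alpha$.
If we had $W<V$, the choice $\alpha=V$ would satisfy neither.
Since a max-min never exceeds the corresponding min-max, $W=V$.
\end{proof}

The vectors found in this proof are all that the games require.

\begin{corollary}\label{C:vectors}
The number $V$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For $\alpha>0$, equation \eqref{E:fix} has a non-negative solution if and only if $V<\alpha$.
\item There is $A_0\in\setA$ such that, for each $\alpha>V$, some $x>0$ satisfies $A_0Bx\le\alpha x$ for all $B\in\setB$.
\item There are $B_0\in\setB$ and a non-zero $u\ge0$ such that $AB_0u\ge Vu$ for all $A\in\setA$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We saw that a solution forces $V<\alpha$.
Conversely, $V<\alpha$ rules out the unbounded case, and the bounded case provides a solution.

(ii) Let $A_0$ attain the minimum in the definition of $V$.
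The pair of IRU-sets $\{A_0\},\setB$ has the same min-max $V$.
Apply (i) and \eqref{E:select} to this pair, for which necessarily $A_x=A_0$.

(iii) If $V=0$, take any $B_0$ and $u=\1$.
Otherwise take $\alpha=V$.
This rules out the bounded case, and the unbounded case provides $u$ and $B_0=B_u$.
\end{proof}

\section{Solving the Games}\label{sec:solving}

In this section $V$, $A_0$, $B_0$ and $u$ are as in Corollary~\ref{C:vectors}.
Theorems~\ref{T:MMG} and~\ref{T:EG} are the determinacy theorems of \cite{ACDDHK}.

\subsection{Solving Matrix Multiplication Games}

\begin{theorem}\label{T:MMG}
An MMG on compact IRU-sets of non-negative matrices is determined, with value $V$.
The constant strategies $A_0$ and $B_0$ are optimal.
\end{theorem}

\begin{proof}
Suppose that Adam always plays $A_0$.
For each $\alpha>V$, Corollary~\ref{C:vectors}(ii) and Lemma~\ref{L:growth}(i) give $\|A_0B_1\cdots A_0B_n\|=O(\alpha^n)$, whatever Eve chooses.
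So the payoff is at most $V$.
If Eve always plays $B_0$, then Corollary~\ref{C:vectors}(iii) and Lemma~\ref{L:growth}(ii) give $\|A_1B_0\cdots A_nB_0\|\ge V^n$, whatever Adam chooses.
So the payoff is at least $V$.
\end{proof}

\subsection{Solving Entropy Games}

Let $\setA$ and $\setB$ now be the matrix sets of an arena, as in Section~\ref{ss:rows}.

\begin{theorem}\label{T:EG}
The EG on this arena is determined, with value $V$.
The positional strategies given by $A_0$ and $B_0$ are optimal.
\end{theorem}

\begin{proof}
Fix strategies $\sigma$ and $\tau$.
Let $\Pi_n$ be the set of compatible plays of length $4n+1$; they end in $D$.
Every compatible finite play extends to an infinite one, so $|\Pi_n|$ lies between $|\pref_{4n}(L(\sigma,\tau))|$ and $N$ times that number.
Hence $P(\sigma,\tau)=\limsup_n|\Pi_n|^{1/n}$.
Given a vector $z\ge0$, assign the mass $z_i$ to every play ending in $d_i$, and let $m_n(z)$ be the total mass of $\Pi_n$.
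Then $m_0(z)=\|z\|$.

Consider one play $\pi\in\Pi_n$, ending in $d_i$.
Despot's action after $\pi$ selects a row of $\setA_i$.
For each $j$ there is at most one way to continue $\pi$ to $t_j$ by this action, and Tribune's action after that continuation selects a row of $\setB_j$.
Complete the selected rows arbitrarily to matrices $A\in\setA$ and $B\in\setB$, which may depend on $\pi$.
Exactly $(AB)_{ik}$ extensions of $\pi$ in $\Pi_{n+1}$ end in $d_k$.
So the extensions of $\pi$ have total mass $(ABz)_i$.

If $\sigma$ is given by $A_0$, we can take $A=A_0$ for every $\pi$.
With $\alpha>V$ and $x$ as in Corollary~\ref{C:vectors}(ii), summation over $\pi$ yields $m_{n+1}(x)\le\alpha\,m_n(x)$.
Thus $|\Pi_n|\min_ix_i\le m_n(x)\le\alpha^n\|x\|$.
As $\alpha>V$ is arbitrary, $P(\sigma,\tau)\le V$.

If $\tau$ is given by $B_0$, we can take $B=B_0$ for every $\pi$, and Corollary~\ref{C:vectors}(iii) yields $m_{n+1}(u)\ge V m_n(u)$.
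Thus $|\Pi_n|\,\|u\|\ge m_n(u)\ge V^n\|u\|$, and $P(\sigma,\tau)\ge V$.
\end{proof}

As an illustration, take the running example of \cite{ACDDHK}, in which
\[
y=G(x)=\bigl(\max(x_1,x_2),\ x_1+x_2+x_3,\ \max(x_2,x_3)\bigr)
\]
and $F(x)=\bigl(y_1+y_2,\ \min(y_2,y_1+y_3),\ y_2+y_3\bigr)$.
For $p\ge q\ge0$ this gives $F(p,q,p)=(3p+q,2p,3p+q)$.
The vector $(10,6,10)$ solves \eqref{E:fix} with $\alpha=4$, while $F(2,1,2)\ge\frac72(2,1,2)$.
Hence $\frac72\le V<4$, in agreement with the exact value $(3+\sqrt{17})/2$.

\subsection{Complexity Issues}

A problem is in $\UP$ if it has an $\NP$ verifier that accepts at most one certificate for each input.
As in Jurdzi\'nski's treatment of parity and mean-payoff games \cite{Jur}, our certificate is the unique solution of a fixed-point equation.
We obtain it by truncating \eqref{E:fix}.

Suppose that the row sets are finite, and that their entries and $\alpha>0$ are integers.
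Let $w$ be the largest entry, and put
\[
H=\alpha+Mw^2,\qquad R=N!\,H^N,\qquad K=\alpha NR+1.
\]
For all $A\in\setA$ and $B\in\setB$, the entries of $\alpha I-AB$ are at most $H$ in absolute value, and its minors are at most $R$ in absolute value.

\begin{lemma}\label{L:cap}
The equation
\begin{equation}\label{E:cap}
x=\min\bigl(K\1,\ \1+F(x)/\alpha\bigr)
\end{equation}
has exactly one non-negative solution $x$.
Its coordinates are rational, with denominators at most $R$.
Moreover, $x<K\1$ if and only if $V<\alpha$.
\end{lemma}

\begin{theorem}\label{T:UP}
Let the input be a rational $\alpha>0$ together with an EG, or with an MMG on finite IRU-sets of non-negative rational matrices given by their row sets.
The problems of deciding $V<\alpha$ and of deciding $V\le\alpha$ belong to $\UP\cap\coUP$, and hence to $\NP\cap\coNP$.
\end{theorem}

\begin{proof}
Let $q$ be the product of the denominators in the input.
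Multiply all rows by $q$ and $\alpha$ by $q^2$.
This multiplies $V$ by $q^2$ and makes the data integral.
The numbers $H$, $R$ and $K$ then have polynomial length.

Guess a vector $x$ with $0\le x\le K\1$, written in reduced fractions with denominators at most $R$.
Check \eqref{E:cap}, evaluating $F$ in polynomial time by going through the row sets.
By Lemma~\ref{L:cap} exactly one guess passes, and it tells which of $V<\alpha$ and $V\ge\alpha$ holds.
This settles the first problem.

The second problem reduces to the first.
Write $V=\rho(AB)$ with $A\in\setA$ and $B\in\setB$.
Here, and nowhere else, we use the fact that the spectral radius of a non-negative matrix is one of its eigenvalues \cite[Theorem~8.3.1]{HJ}.
It shows that $\alpha-V$ is an eigenvalue of the integer matrix $\alpha I-AB$.
The non-zero eigenvalues of this matrix have modulus at most $NH$.
Their product is, up to sign, a non-zero coefficient of the characteristic polynomial, so it has modulus at least $1$.
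Hence either $V=\alpha$ or $|V-\alpha|\ge(NH)^{-N}$.
Therefore $V\le\alpha$ is equivalent to $V<\alpha+(NH)^{-N}$.
\end{proof}

\section{Related Models}\label{sec:related}

\subsection{Convex Hulls}

The inequality in Corollary~\ref{C:vectors}(ii) is linear in $B$, and the one in (iii) is linear in $A$.
They therefore hold on the convex hulls of $\setB$ and $\setA$.
By Lemma~\ref{L:growth} and Gelfand's formula, $\rho(A_0B)\le V\le\rho(AB_0)$ for all $A$ and $B$ in these hulls, and the proof of Theorem~\ref{T:MMG} applies to them unchanged.
This recovers the corollaries of \cite{ACDDHK} that passing to convex hulls preserves the minimax and leaves $A_0$ and $B_0$ optimal.

\subsection{Hourglass Sets}

Kozyakin \cite{Koz} extended Theorem~\ref{T:minimax} to Hausdorff limits of compact \emph{hourglass sets}.
His definition amounts to the following: a set $\setA$ of positive matrices is an hourglass set if, for each $y>0$, every minimal element of $\setA y=\{Ay\mid A\in\setA\}$ is a least element and every maximal element is a greatest one.

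Our proof covers this extension too.
In Section~\ref{sec:minimax}, independence of rows served only to produce $A_x$ and $B_x$.
For this it suffices that $\setA y$ has a least element and $\setB x$ a greatest element for all $x,y\ge0$.
Let a compact set $\setA$ be the limit of compact hourglass sets $\setA^{(n)}$, and let $y\ge0$.
Put $y^n=y+\1/n$ and choose $A^{(n)}\in\setA^{(n)}$ minimizing $\|A^{(n)}y^n\|$.
The vector $A^{(n)}y^n$ is minimal, hence least, in $\setA^{(n)}y^n$.
Let $\tilde A\in\setA$ be a limit point of the matrices $A^{(n)}$.
Every $A\in\setA$ is a limit of matrices from the sets $\setA^{(n)}$, so $\tilde Ay\le Ay$.
Greatest elements are obtained in the same way.

\section{Conclusions}

The minimax theorem of \cite{ACDDHK} follows from asking whether one increasing sequence is bounded.
The two possible answers provide the vectors that certify optimal strategies in both games, and a truncated version of the sequence provides a unique short certificate for comparing the value with a threshold.

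We have not revisited the undecidability results of \cite{ACDDHK} for general MMGs, which are independent of the minimax theorem.
Nor have we treated the games with a prescribed initial state from \cite{AGGG}.
Normalization retains only the fastest growing coordinates of the sequence, and it would be interesting to handle the other coordinates by an equally short argument.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{L:growth}]
Put $Q=C_1\cdots C_n$.
Multiplication by a non-negative matrix preserves the order $\le$ on vectors.

(i) By induction $Qx\le\alpha^nx$, so $\|Q\|\min_ix_i\le\|Qx\|\le\alpha^n\|x\|$.
If $Cx<\alpha x$, then $Cx\le\beta x$ for some $\beta$ with $0\le\beta<\alpha$.
Hence $\|C^n\|=O(\beta^n)$, and $\rho(C)\le\beta$ by Gelfand's formula.

(ii) By induction $Qu\ge\alpha^nu$, so $\|Q\|\,\|u\|\ge\|Qu\|\ge\alpha^n\|u\|$.
Taking $Q=C^n$, Gelfand's formula gives $\rho(C)\ge\alpha$.
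\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cap}]
\emph{Existence.}
The right-hand side of \eqref{E:cap} is monotone, continuous and bounded in $x$.
Its iterates starting from $0$ therefore increase to a solution.

\emph{Uniqueness.}
Let $x$ and $y$ be non-negative solutions; both are at least $\1$.
Let $t=\max_i x_i/y_i$ be attained at the index $i$, and suppose that $t>1$.
Then $y_i<x_i\le K$, so $y_i=1+F_i(y)/\alpha$.
From $x\le ty$ we get
\[
x_i\le1+tF_i(y)/\alpha<ty_i=x_i,
\]
which is absurd.
Thus $x\le y$, and $x=y$ by symmetry.

\emph{Denominators.}
Let $C=A_xB_x$, so that $F(x)=Cx$, and let $S=\{i\mid x_i<K\}$.
The coordinates outside $S$ equal the integer $K$, so assume that $S$ is non-empty.
Write $x_S$ for the restriction of $x$ to $S$ and $C_S$ for the corresponding principal submatrix.
For $i\in S$, equation \eqref{E:cap} reads
\[
\bigl((\alpha I-C_S)x_S\bigr)_i=\alpha+K\sum_{k\notin S}C_{ik},
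\]
and the right-hand side is a positive integer.
In particular $C_Sx_S<\alpha x_S$.
By Lemma~\ref{L:growth}(i), $\rho(C_S)<\alpha$, so $\alpha I-C_S$ is invertible.
By Cramer's rule, the coordinates of $x_S$ have the common denominator $|\det(\alpha I-C_S)|\le R$.

\emph{The threshold.}
If $x<K\1$, then $x$ solves \eqref{E:fix}, and $V<\alpha$ by Corollary~\ref{C:vectors}(i).
Conversely, if $V<\alpha$, then \eqref{E:fix} has a solution $y>0$.
It satisfies $(\alpha I-A_yB_y)y=\alpha\1$, and this integer matrix is invertible, again by Lemma~\ref{L:growth}(i).
Each entry of its inverse is, up to sign, a minor divided by a non-zero integer, so it is at most $R$ in absolute value.
Hence $y\le\alpha NR\,\1<K\1$.
Therefore $y$ solves \eqref{E:cap}, and $x=y<K\1$.
\end{proof}

\end{document}
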